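\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}

\title{A short proof of the gluing theorem for relative stable equivalences of Morita type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\End}{\operatorname{End}}
\newcommand{\soc}{\operatorname{soc}}

\begin{document}
\maketitle

\noindent Abstract.
We consider two finite groups $G$ and $G'$ with a common Sylow $p$-subgroup $P$ and the same fusion system on $P$. Kunugi and Suzuki gave a local criterion for the Scott module with vertex $\Delta P$ to induce a stable equivalence of Morita type relative to a central $p$-subgroup. We prove this criterion from one observation: equality of the fusion systems provides maps of $P$-$P$-bisets between $G$ and $G'$. These maps reduce the problem to deleting rows and columns of a matrix and summing its coefficients. We also shorten the proof of the relative version of Linckelmann's theorem on simple modules.

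\section{Introduction}

A standard way to obtain a Morita equivalence between principal blocks has two steps. Local Morita equivalences are glued to a stable equivalence of Morita type by a theorem of Brou\'e \cite[6.3]{Br94}, and the images of the simple modules are then tested by a theorem of Linckelmann \cite[Theorem 2.1]{Li96}. When the groups share a nontrivial central $p$-subgroup $Z$, the first step is circular, since the centralizers of $Z$ are the whole groups. Kunugi and Suzuki \cite{KS} removed this obstacle by means of the relative stable equivalences of Wang and Zhang \cite{WZ}. Our purpose is to give a simpler proof of their gluing theorem. The field $k$ below is algebraically closed of characteristic $p>0$.

\begin{theorem}[{\cite[Theorem 1.1]{KS}}]\label{glue}
Suppose that $P$ is a Sylow $p$-subgroup of each of two finite groups $G$ and $G'$, that $\mathcal F_P(G)=\mathcal F_P(G')$, and that $Z\le P$ is central in both groups. For the Scott module $M=S(G\times G',\Delta P)$, these two conditions are equivalent:
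\begin{enumerate}[label={$(\mathrm{\roman*})$}]
\item Whenever $Z<Q\le P$, the bimodule $M(\Delta Q)$ and its dual induce a Morita equivalence between $B_0(C_G(Q))$ and $B_0(C_{G'}(Q))$.
\item The bimodule $M$ and its dual induce a relative $Z$-stable equivalence of Morita type between $B_0(G)$ and $B_0(G')$.
\end{enumerate}
\end{theorem}

Like the proof in \cite{KS}, ours follows Brou\'e's plan of splitting the block off $M\otimes_{kG'}M^*$ and examining the complement locally. In \cite{KS} this plan rests on three imported results:
\begin{itemize}
\item Rickard's formula for the Brauer construction of a tensor product \cite[proof of Theorem 4.1]{Ri}, of which a general form is given in \cite{BD};
\item a description of vertices and sources in tensor products of bimodules \cite[Theorem 5.1.16]{Li18};
\item a criterion for the occurrence of Scott summands \cite[Lemma 3.3]{KL}.
\end{itemize}
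We use none of these. Instead, we convert the fusion hypothesis into two maps $\alpha:G\to G'$ and $\beta:G'\to G$ that commute with left and right multiplication by $P$. The map $\alpha$ identifies $\End_{kG'}(kG\otimes_{kP}kG')$ with a matrix algebra over $kG'$ on which the Brauer construction can be read off. The map $\beta$ gives an explicit formula for the splitting, and it shows that the complement is $\Delta P$-projective. We then finish by looking at a permutation basis of the complement, so that no vertex or source has to be determined.

That fusion is recorded by the $P$-$P$-biset $G$ is a familiar idea (see \cite[Section 5]{BLO}). The matrix algebra is an induced interior algebra in the sense of Puig (see \cite{Th}), and Linckelmann \cite[Section 4]{Li15} uses endomorphism algebras and their Brauer quotients for gluing in the setting of almost source algebras. What we add is the use of $\alpha$ and $\beta$ to make each step explicit.

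We also give a short proof of the theorem that supplies the second step:

\begin{theorem}[{\cite[Theorem 1.2]{KS}}]\label{lift}
Suppose that $P\ne1$ is a defect group both of a block $B$ of $kG$ and of a block $B'$ of $kG'$, and that $\mathcal F_P(G)=\mathcal F_P(G')$. Let $Q\le P$, and let $M$ be a $\Delta P$-projective $p$-permutation $B$-$B'$-bimodule which, with its dual, induces a relative $Q$-stable equivalence of Morita type.
\begin{enumerate}[label={$(\mathrm{\roman*})$}]
\item We have $M=M_1\oplus M_2$, where $M_1$ is indecomposable with vertex $\Delta P$ and $M_2$ is $Q\times Q$-projective. If $Q<P$, then $M_1$ is, up to isomorphism, the only indecomposable summand of $M$ that is not $Q\times Q$-projective.
\end{enumerate}
Now let $Q=Z$ be a proper subgroup of $P$ that is central in $G$ and $G'$.
\begin{enumerate}[label={$(\mathrm{\roman*})$},start=2]
\item If $M$ is indecomposable with vertex $\Delta P$, then $-\otimes_BM$ takes each simple $B$-module to an indecomposable module that is not $Z$-projective.
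\item The bimodules $M$ and $M^*$ induce a Morita equivalence exactly when $-\otimes_BM$ takes simple modules to simple modules.
\end{enumerate}
\end{theorem}

The condition $Q<P$ in (i) is not written in \cite{KS}, but it is necessary, since $M$ is $P\times P$-projective. For Theorem \ref{lift} we keep the strategy of \cite{Li96} and \cite{KS}. However, we replace the calculation with radicals in \cite[Proposition 4.4]{KS} by exhibiting one semisimple submodule, and we do not need the block theory of central quotients used in \cite[Lemma 4.3]{KS}. The result of \cite{KS} on relative Brauer indecomposability is independent of these two theorems, and we do not treat it.

Section 2 lists the textbook facts that we use. Section 3 constructs $\alpha$ and $\beta$ and draws two consequences. Section 4 contains the proofs of the theorems, and Section 5 gives an example.

\section{Notation and preliminaries}

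Groups are finite, and modules are finite-dimensional right modules unless a side is specified. We regard a $kG$-$kG'$-bimodule as a $k[G\times G']$-module by $m\cdot(g,h)=g^{-1}mh$. Thus $\Delta P=\{(u,u)\mid u\in P\}$ acts by conjugation. The notation $U\mid V$ means that $U$ is isomorphic to a direct summand of $V$. The principal block of $kG$ is $B_0(G)$, and $\varepsilon:kG\to k$ is the augmentation. For a common $p$-subgroup $P$ of $G$ and $G'$, the equality $\mathcal F_P(G)=\mathcal F_P(G')$ means that conjugation in $G$ and conjugation in $G'$ induce the same maps between subgroups of $P$.

Let $M$ be a $B$-$B'$-bimodule that is projective on each side, where $B$ and $B'$ are blocks of $kG$ and $kG'$ with a common defect group $P$, and let $R\le P$. The pair $(M,M^*)$ induces a \emph{relative $R$-stable equivalence of Morita type} if
\begin{equation}\label{def}
M\otimes_{B'}M^*\cong B\oplus X,\qquad M^*\otimes_BM\cong B'\oplus Y
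\end{equation}
for some $R\times R$-projective bimodules $X$ and $Y$. It induces a \emph{Morita equivalence} if this holds with $X=Y=0$.

For a $kG$-module $U$ and a $p$-subgroup $Q$, the Brauer construction is the additive functor
\[
U(Q)=U^Q\Big/\sum_{R<Q}\mathrm{tr}_R^Q(U^R).
\]
Besides the Krull--Schmidt theorem and Mackey's formula, we use the following standard facts (see \cite{Br85}, \cite{Li18} and \cite{Th}).
\begin{enumerate}[label=(F\arabic*)]
\item A $kG$-module $U$ is $H$-projective if and only if $U\mid U{\downarrow}_H{\uparrow}^G$. In that case it is also projective relative to a Sylow $p$-subgroup of $H$, and $U(Q)=0$ unless $Q$ is conjugate to a subgroup of $H$.
\item If $Q$ permutes a basis of $U$, then the images of the $Q$-fixed basis elements form a basis of $U(Q)$. A direct summand of a permutation module for a $p$-group is a permutation module.
\item We have $(kG)(\Delta Q)=kC_G(Q)$. Under this identification, Brauer's third main theorem gives $B_0(G)(\Delta Q)=B_0(C_G(Q))$. A block $B$ with defect group $P$ has $B(\Delta P)\ne0$.
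\item If a $kG$-$kG'$-bimodule $N$ is projective on the right, then $N\otimes_{kG'}N^*\cong\End_{kG'}(N)$ as $kG$-$kG$-bimodules, because $kG'$ is a symmetric algebra. Here $(gag_1)(n)=g\,a(g_1n)$ for an endomorphism $a$.
\end{enumerate}

\section{Fusion and matrix algebras}

In this section, $P$ is a common $p$-subgroup of $G$ and $G'$ with $\mathcal F_P(G)=\mathcal F_P(G')$. This hypothesis enters the proof of Theorem \ref{glue} only through the next lemma.

\begin{lemma}\label{maps}
There are maps of sets $\alpha:G\to G'$ and $\beta:G'\to G$ such that
\[
\alpha(ugv)=u\alpha(g)v,\qquad \beta(uhv)=u\beta(h)v\qquad(u,v\in P,\ g\in G,\ h\in G').
\]
\end{lemma}

\begin{proof}
Choose a representative $g$ of each double coset in $P\backslash G/P$. Some $g'\in G'$ induces the same conjugation map $P\cap gPg^{-1}\to P$ as $g$. For $u,v\in P$, the equation $ug=gv$ then implies $ug'=g'v$. Hence $\alpha(ugv)=ug'v$ is well defined. The map $\beta$ is obtained in the same way.
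\end{proof}

Put $L=kG\otimes_{kP}kG'\cong k_{\Delta P}{\uparrow}^{G\times G'}$. Its basis $\Omega=\{g\otimes h\mid g\in G,\ h\in G'\}$ is permuted freely by $G$ and by $G'$. For $i=gP$ in $I=G/P$, put
\[
x_i=g\otimes\alpha(g)^{-1}.
\]
By Lemma \ref{maps}, this does not depend on the choice of $g$, and
\begin{equation}\label{basis}
L=\bigoplus_{i\in I}x_i\,kG',\qquad ux_i=x_{ui}\,u\quad(u\in P).
\end{equation}

Thus $A=\End_{kG'}(L)$ is the algebra of $I\times I$ matrices over $kG'$. For $\omega,\omega_1\in\Omega$, let $[\omega,\omega_1]\in A$ send $\omega_1$ to $\omega$ and vanish on the other $G'$-orbits in $\Omega$. The pair $(\omega,\omega_1)$ is determined by this map up to simultaneous right multiplication by $G'$. These maps are exactly the matrices $E_{ij}(h)=[x_ih,x_j]$ whose only nonzero entry is $h\in G'$ in position $(i,j)$, so they form a $k$-basis $\Gamma$ of $A$. It is permuted by $G\times G$, since
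\begin{equation}\label{perm}
g\,[\omega,\omega_1]\,g_1^{-1}=[g\omega,g_1\omega_1]\qquad(g,g_1\in G).
\end{equation}

Let $M=eL$ be a direct summand of the bimodule $L$, where $e\in A$ is an idempotent commuting with $G$. By (F4), $M\otimes_{kG'}M^*\cong eAe$. Our first consequence of Lemma \ref{maps} is the case of Rickard's formula that we need.

\begin{lemma}\label{local}
For $Q\le P$, there is an isomorphism of $kC_G(Q)$-$kC_G(Q)$-bimodules
\[
(eAe)(\Delta Q)\cong\End_{kC_{G'}(Q)}(M(\Delta Q)).
\]
\end{lemma}

\begin{proof}
Evaluation $A\times L\to L$ is $\Delta Q$-equivariant. It therefore induces a homomorphism of algebras and of $kC_G(Q)$-$kC_G(Q)$-bimodules
\[
\varphi:A(\Delta Q)\longrightarrow\End_{kC_{G'}(Q)}(L(\Delta Q)).
\]
By \eqref{basis} and \eqref{perm}, for $u\in Q$ we have
\[
u(x_ih)u^{-1}=x_{ui}\,uhu^{-1},\qquad uE_{ij}(h)u^{-1}=E_{ui,uj}(uhu^{-1}).
\]
Hence, by (F2), $L(\Delta Q)$ is the free $kC_{G'}(Q)$-module on the $x_i$ with $i\in I^Q$, and $A(\Delta Q)$ has a basis consisting of the $E_{ij}(h)$ with $i,j\in I^Q$ and $h\in C_{G'}(Q)$. The map $\varphi$ sends this basis to the standard basis of the $I^Q\times I^Q$ matrices over $kC_{G'}(Q)$, so it is bijective. Now multiply on both sides by the image $\bar e$ of $e$. The lemma follows, since $\bar eA(\Delta Q)\bar e=(eAe)(\Delta Q)$ and $\bar eL(\Delta Q)=M(\Delta Q)$.
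\end{proof}

Next let $P$ be a Sylow $p$-subgroup of $G$ and $G'$. Up to scalars, the only bimodule homomorphism $L\to k$ is the map $\varepsilon_L$ with value $1$ on $\Omega$. The Scott module $S(G\times G',\Delta P)$ is by definition the indecomposable summand of $L$ having a trivial quotient. We take $M=eL$ to be this summand. Then $\varepsilon_L$ vanishes on $(1-e)L$, that is, $\varepsilon_Le=\varepsilon_L$. Being indecomposable with a trivial quotient, $M$ is a $B_0(G)$-$B_0(G')$-bimodule.

\begin{lemma}\label{split}
In this situation, $eAe\cong B_0(G)\oplus X$, where $X$ is a $\Delta P$-projective summand of $A$.
\end{lemma}

\begin{proof}
Define $\tau:\Gamma\to G$ by
\[
\tau[g\otimes h,\ g_1\otimes h_1]=g\,\beta(hh_1^{-1})\,g_1^{-1}.
\]
This is well defined by Lemma \ref{maps}, and it is $G\times G$-equivariant by \eqref{perm}. Hence the stabilizer of each element of $\Gamma$ lies in a conjugate of $\Delta G$. So $A$ is $\Delta G$-projective, and therefore $\Delta P$-projective.

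Extend $\tau$ linearly to a bimodule homomorphism $A\to kG$. It maps $eAe$ into $B=B_0(G)$, because the identity of $B$ acts as the identity on $M$. As $e$ commutes with $G$, the element $\tau(e)$ is central in $B$. For every $a\in A$ we have
\[
\varepsilon(\tau(a))=\sum_{j\in I}\varepsilon_L(a(x_j)),
\]
since both sides equal $1$ for $a\in\Gamma$. Taking $a=e$ gives $\varepsilon(\tau(e))=|G:P|\ne0$ in $k$. Thus $\tau(e)$ is a unit in the local algebra $Z(B)$. The composite of the bimodule homomorphisms
\[
B\longrightarrow eAe\xrightarrow{\ \tau\ }B,\qquad y\longmapsto ye\longmapsto y\tau(e),
\]
is therefore an automorphism, and we can take $X=eAe\cap\ker\tau$.
\end{proof}

\section{Proofs of Theorem \ref{glue} and Theorem \ref{lift}}

\begin{proof}[Proof of Theorem \ref{glue}]
Write $B=B_0(G)$, and for $Q\le P$ write $B_Q=B_0(C_G(Q))$ and $B'_Q=B_0(C_{G'}(Q))$. By (F3), $M(\Delta Q)$ is a $B_Q$-$B'_Q$-bimodule. Both $M$ and $M(\Delta Q)$ are projective on each side, being summands of $k\Omega$ and $k\Omega^{\Delta Q}$. Lemmas \ref{local} and \ref{split}, together with (F3) and (F4), give
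\begin{equation}\label{both}
M\otimes_{kG'}M^*\cong B\oplus X,\qquad
M(\Delta Q)\otimes_{B'_Q}M(\Delta Q)^*\cong B_Q\oplus X(\Delta Q).
\end{equation}
We claim that
\begin{equation}\label{claim}
X\text{ is $Z\times Z$-projective}\iff X(\Delta Q)=0\text{ whenever }Z<Q\le P.
\end{equation}
The forward implication follows from (F1), as $Z\times Z$ is normal in $G\times G$ and does not contain $\Delta Q$.

For the converse, note that $z\omega=\omega z$ for $z\in Z$ and $\omega\in\Omega$. By \eqref{perm}, $\Delta Z$ therefore acts trivially on $A$, and hence on $X$. By (F2), $X$ has a basis permuted by $\Delta P$. If $\Delta Q$ is the stabilizer of a basis element, then $Z\le Q$ and $X(\Delta Q)\ne0$, so $Q=Z$. Thus $X{\downarrow}_{\Delta P}$ is induced from $\Delta Z$. Since $X$ is $\Delta P$-projective, it is $\Delta Z$-projective by (F1). This proves \eqref{claim}.

By \eqref{both} and the Krull--Schmidt theorem, \eqref{claim} says that the first of the two isomorphisms required in (ii) holds if and only if the first of the two required in (i) holds for all $Q$ with $Z<Q\le P$. The hypotheses are symmetric in left and right, so the mirror image of the argument gives the same statement for the second isomorphisms.
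\end{proof}

\begin{remark}\label{rem}
The argument gives two refinements.
\begin{enumerate}[label=(\roman*)]
\item It suffices to check condition (i) of Theorem \ref{glue} when $|Q:Z|=p$, since a stabilizer larger than $\Delta Z$ contains such a $\Delta Q$. For $Z=1$ this is \cite[Lemma 4.1]{KL}.
\item For any $R\le P$, central or not, $(M,M^*)$ induces a relative $R$-stable equivalence of Morita type if and only if $M(\Delta Q)$ and its dual induce a Morita equivalence for each $Q\le P$ that is not $G$-conjugate to a subgroup of $R$. Necessity follows from \eqref{both} and (F1). For sufficiency, all stabilizers of the basis of $X$ are conjugate to subgroups of $\Delta R$, so $X$ is $\Delta R$-projective. The other side is symmetric.
\end{enumerate}
\end{remark}

For Theorem \ref{lift} we return to a common $p$-subgroup $P$, not necessarily Sylow, with $\mathcal F_P(G)=\mathcal F_P(G')$. Two lemmas are required.

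\begin{lemma}\label{tensor}
Let $R\le P$, and let $H$ be a group containing $R$. If $W$ is an $R\times R$-projective $kH$-$kG$-bimodule and $N$ is a $\Delta P$-projective $kG$-$kG'$-bimodule, then $W\otimes_{kG}N$ is $R\times R$-projective.
\end{lemma}

\begin{proof}
Every $R\times G'$-orbit in $\Omega\cong\Delta P\backslash(G\times G')$ contains some $x_i$, and by \eqref{basis} the stabilizer of $x_i$ in $R\times G'$ lies in $\Delta R$. By Mackey's formula, $N{\downarrow}_{R\times G'}$ is $\Delta R$-projective. In particular, $N\mid N\otimes_{kR}kG'$ as $kR$-$kG'$-bimodules. Since $W\mid kH\otimes_{kR}W\otimes_{kR}kG$, we obtain
\[
W\otimes_{kG}N\ \mid\ kH\otimes_{kR}W\otimes_{kR}N\ \mid\ kH\otimes_{kR}(W\otimes_{kR}N)\otimes_{kR}kG'.\qedhere
\]
\end{proof}

\begin{lemma}\label{socle}
Let $Z<P$ be central in $G$ and $G'$, and let $M$ be an indecomposable summand of $L$ with vertex $\Delta P$. If $S$ is a simple $kG$-module, then no nonzero summand of $S\otimes_{kG}M$ is $Z$-projective.
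\end{lemma}

\begin{proof}
As $\Delta Z$ acts trivially on $L$, we may regard $M$ as a module for $(G\times G')/\Delta Z$. It is not projective, because $Z<P$. The regular module for this group is $F=kG\otimes_{kZ}kG'$. Every homomorphism $F\to M$ kills $\soc(F)$. Otherwise an indecomposable summand of $F$, which is injective with simple socle, would embed in $M$ and split off.

Put $T=\soc(kG)$ and $\bar G'=G'/Z$. The ideal $T$ is semisimple on each side, so $Z$ acts trivially on it. Hence $F$ contains $T\otimes_{kZ}kG'=T\otimes_kk\bar G'$, and this contains the semisimple bimodule $T\otimes_k\soc(k\bar G')$. Applying the homomorphisms $F\to M$, $a\otimes c\mapsto amc$, for $m\in M$, we find that the $k\bar G'$-module $TM$ is annihilated by $\soc(k\bar G')$. So $TM$ has no nonzero projective $k\bar G'$-submodule.

Identify $S$ with a right ideal contained in $T$. As $M$ is projective on the left, we have $S\otimes_{kG}M\cong SM\subseteq TM$. A $Z$-projective summand $V$ of this module divides the free $k\bar G'$-module $V{\downarrow}_Z{\uparrow}^{G'}$, and must therefore be zero.
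\end{proof}

\begin{proof}[Proof of Theorem \ref{lift}]
Take $X$ and $Y$ as in \eqref{def}. Tensor products below are over $B$ or $B'$, as appropriate. By Lemma \ref{tensor}, $X\otimes M$ is $Q\times Q$-projective.

(i) By the Krull--Schmidt theorem, we can write $M=M_1\oplus M_2$ with $M_1$ indecomposable, $B\mid M_1\otimes M^*$ and $M_2\otimes M^*\mid X$. Then
\[
M_2\ \mid\ M_2\otimes M^*\otimes M\ \mid\ X\otimes M,
\]
so $M_2$ is $Q\times Q$-projective. Suppose that $M_1$ is $R\times R$-projective for some $R\le P$. Lemma \ref{tensor}, with $G$ and $G'$ exchanged, shows that $M_1\otimes M^*$ is $R\times R$-projective, and hence so is $B$. Since $B(\Delta P)\ne0$, (F1) forces $R=P$. As $M_1$ is $\Delta P$-projective, it follows that $\Delta P$ is a vertex of $M_1$, and that $M_1$ is not $Q\times Q$-projective if $Q<P$.

(ii) Let $S$ be a simple $B$-module. We have
\begin{equation}\label{simple}
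S\otimes M\otimes M^*\cong S\oplus(S\otimes X).
\end{equation}
So we can write $S\otimes M=V_1\oplus V_2$ with $V_1$ indecomposable, $S\mid V_1\otimes M^*$ and $V_2\otimes M^*\mid S\otimes X$. As in (i), $V_2\mid S\otimes X\otimes M$, which is $Z$-projective because $X\otimes M$ is $Z\times Z$-projective. The module $M$ has trivial source and vertex $\Delta P$, so it is a summand of $L$. By Lemma \ref{socle}, $V_2=0$ and $V_1$ is not $Z$-projective.

(iii) A Morita equivalence preserves simple modules. Conversely, assume that $S\otimes M$ is simple for every simple $B$-module $S$. Since $S\mid S\otimes M_1\otimes M^*$, we have $S\otimes M_1\ne0$, and hence $S\otimes M_2=0$. By Nakayama's lemma, $M_2=0$. Thus $M$ and $M^*$ are indecomposable with vertex $\Delta P$. Applying (ii) to $M^*$ and the simple module $S\otimes M$, we see that the module \eqref{simple} is indecomposable. So $S\otimes X=0$ for all $S$, and $X=0$ by Nakayama's lemma. Finally,
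\[
M\cong M\otimes M^*\otimes M\cong M\oplus(M\otimes Y)
\]
gives $M\otimes Y=0$, and so $Y$, being a summand of $M^*\otimes M\otimes Y$, is zero.
\end{proof}

\section{Example}

We illustrate the matrices of Section 3 with $p=2$, $G=SL_2(5)$, $P\cong Q_8$, $G'=N_G(P)\cong SL_2(3)$ and $Z=Z(G)$. Distinct Sylow $2$-subgroups of $G$ intersect in $Z$, so $\mathcal F_P(G)=\mathcal F_P(G')$. The algebra $A$ consists of the $15\times15$ matrices over $kG'$. A subgroup $Q\le P$ of order $4$ fixes only the three cosets in $G'/P$, and $C_G(Q)=C_{G'}(Q)=Q$. Hence $A(\Delta Q)$ consists of the $3\times3$ matrices over $kQ$.

Since $\Delta P$ is a Sylow $2$-subgroup of $\Delta G'$, the Scott module $M$ is a summand of $k_{\Delta G'}{\uparrow}^{G\times G'}\cong kG$. Thus $M(\Delta Q)$ is a summand of the indecomposable bimodule $kQ$. It is nonzero by \eqref{both}, so $M(\Delta Q)\cong kQ$, which induces a Morita equivalence. By Remark \ref{rem} (i), the pair $(M,M^*)$ induces a relative $Z$-stable equivalence of Morita type between $B_0(SL_2(5))$ and $B_0(SL_2(3))$.

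\end{document}
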